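# Linear spectral statistics of pairwise-complete and weighted Gram matrices under arbitrary missing patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z=D\circ(\Sigma^{1/2}X)$ be a $p\times n$ data matrix with entries deleted by a 0–1 mask $D$. Li, Pan, Yin and Zhou proved a central limit theorem (CLT) for linear spectral statistics (LSS) of $n^{-1}ZZ^T$, for sub-Gaussian data and a Bernoulli mask with identically distributed columns. We extend it to the weighted matrices $n^{-1}W\circ ZZ^T$, with an arbitrary mask, a finite fourth moment and smooth test functions. The mean and covariance are explicit whenever $W$ is a bounded Schur multiplier. This gives a CLT for the pairwise-complete covariance matrix under every mechanism, independent of the data, that records each variable in a fraction at least $1/2+\delta$ of the sample. Asymptotic normality persists for all weights with bounded entries, although the classical centering can then be wrong by order $\sqrt n$. We deduce a covariance test that needs no model for the missing mechanism.

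## 1. Introduction and motivation

Gaps in high-dimensional data are rarely independent. A patient who leaves a study misses all later visits, and a failed instrument loses a whole block of measurements. The observation probabilities are usually unknown. For these reasons, each covariance is commonly estimated from the samples in which both variables are present. The resulting *pairwise-complete* matrix is unbiased for any pattern independent of the data, and it underlies the minimax estimators of Cai and Zhang [2]. It is not a Gram matrix and may be indefinite.

For complete data, the CLT for LSS is due to Bai and Silverstein [1], with extensions in [14, 15]. Li, Pan, Yin and Zhou [13] proved it for the zero-filled Gram matrix under independent Bernoulli deletion, and [4] studies spiked populations with missing observations. Yin and Zhou [20] give general conditions for Gram matrices with i.i.d. columns, and list Bernoulli deletion with four moments among their examples. Columns with unequal covariances have been treated for variance profiles [8, 19] and for finitely many commuting components [10].

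For the pairwise-complete matrix, Jurczak and Rohde [12] found the first-order behavior of the spectrum, for diagonal $\Sigma$ and Bernoulli deletion. The authors of [13] identify the pairwise normalization as an obstacle to a second-order theory. We know of no published CLT for its LSS, even for $\Sigma=I$.

Our contributions are as follows.

1. We prove a CLT with explicit mean and covariance that allows any missing pattern and any entrywise normalization of bounded Schur norm (Theorem 2.4). It contains the CLT of [13] and needs only the fourth moment, which is optimal.
2. We deduce the CLT for the pairwise-complete matrix with general $\Sigma$ (Theorem 2.5), and a test based on it (Theorem 3.1).
3. We prove asymptotic normality for all bounded weights and all patterns (Theorem 2.6). We show that the Schur condition cannot be dropped if the classical centering is kept (Proposition 2.7).

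Several ideas are borrowed. The martingale method comes from [1], the log-determinant form of the variance from [8], and the treatment of smooth functions from [14]. Variances given by operator traces also occur for correlated Wigner matrices [6]. Our fixed-point argument follows [11]. The use of a matrix spectral parameter, and the exclusion of outliers through the bias, follow [7, 16]. The interpolation in Section 4.3 is a discrete analogue of the method of characteristics [17], and Section 4.5 is in the spirit of second-order Poincaré inequalities [3].

We use the following notation.

- $\|A\|$, $\|A\|_2$, $\|A\|_1$ and $|A|_\infty$ are the spectral, Frobenius, trace and maximum-entry norms, and $\Im A=(A-A^*)/2i$.
- Linear maps on matrices carry the first three norms relative to the Frobenius inner product. Their trace is $\operatorname{Tr}$.
- $\eta$ is the smallest $|\Im z|$ among the spectral parameters in use. We write $a\lesssim b$ for $a\le C(1+\eta^{-1})^Cb$, with $C$ independent of $n$ and $z$.
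- $\mathrm E_k$ is conditional expectation given the first $k$ columns.

Section 2 states the results and Section 3 gives the test. Section 4 contains the proofs, and Section 5 collects auxiliary lemmas.

## 2. Main theoretical results

### 2.1. Model description

Let $X=(x_{it})$ and $D=(d_{it})$ be $p\times n$ matrices with columns $\mathbf x_t$ and $\mathbf d_t$. Put $\mathbb D_t=\operatorname{diag}(\mathbf d_t)$, $\mathbf z_t=\mathbb D_t\Sigma^{1/2}\mathbf x_t$ and $Z=(\mathbf z_1,\dots,\mathbf z_n)$. For a real symmetric matrix $W$, define
$$S_n=V\circ ZZ^T,\qquad V=W/n .$$
The choice $W_{ij}=1$ is the model of [13]. The choice
$$W_{ij}=n/N_{ij},\qquad N_{ij}=\sum_t d_{it}d_{jt},\tag{2.1}$$
gives the pairwise-complete matrix $\widehat\Sigma$. As in [13], we study the eigenvalues $\lambda_1,\dots,\lambda_p$ of $S_n\Theta$ for an auxiliary matrix $\Theta$.

### 2.2. Definitions and assumptions

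Let $\gamma(W)$ be the least $\gamma$ such that $W_{ij}=a_i^Tb_j$ for real vectors with $|a_i|^2,|b_j|^2\le\gamma$. This is the Schur multiplier norm of $W$. It is submultiplicative under Hadamard products, equals $\max_iW_{ii}$ when $W\ge0$, and is at most $\sqrt p\,|W|_\infty$.

Fix a constant $K$. Everything except $K$ and the law of $x_{11}$ may depend on $n$.

**Assumption A.** The $x_{it}$ are real and i.i.d., with mean 0, variance 1 and $\nu_4=\mathrm Ex_{11}^4<\infty$.

**Assumption B.** The $d_{it}$ are independent Bernoulli variables with arbitrary parameters $\mathfrak p_{it}\in[0,1]$, independent of $X$.

**Assumption C.** We have $p\le Kn$. The matrices $\Sigma\ge0$, $\Theta>0$ and $W$ are nonrandom, with $\|\Sigma\|,\|\Theta\|,|W|_\infty\le K$.

**Assumption D.** $\gamma(W)\le K$.

*Remark.* Taking $\mathfrak p_{it}\in\{0,1\}$ gives every deterministic mask. By conditioning, the results therefore apply to any random mask independent of $X$, and $W$ and $\Theta$ may then depend on the mask.

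### 2.3. A lemma on quadratic forms

Let $T_t=\mathrm E\mathbf z_t\mathbf z_t^T$, and let $\kappa^t_{ijkl}$ be the fourth joint cumulants of the coordinates of $\mathbf z_t$. Put $q_t(P)=\mathbf z_t^TP\mathbf z_t-\operatorname{tr}PT_t$. For symmetric $P,P'$,
$$\mathrm E\,q_t(P)q_t(P')=2\operatorname{tr}T_tPT_tP'+\kappa^t(P,P'),\qquad \kappa^t(P,P')=\sum_{ijkl}\kappa^t_{ijkl}P_{ij}P'_{kl}.\tag{2.2}$$

**Lemma 2.1.** *Under Assumptions A–C, $\|T_t\|\le\|\Sigma\|$ and $\sum_{ijkl}(\kappa^t_{ijkl})^2\le Cn$. The variables $|q_t(P)|^2$, over all $n$, $t$ and $\|P\|_2\le1$, are uniformly integrable.*

### 2.4. The deterministic spectral distribution

For $z\in\mathbb C^+$, consider the equations
$$M=\Big(\sum_{t=1}^nT_t\circ B_t-z\Theta^{-1}\Big)^{-1},\qquad B_t=V\big(I+(T_t\circ M)V\big)^{-1}.\tag{2.3}$$

**Lemma 2.2.** *Under Assumptions A–C, (2.3) has a unique complex symmetric solution $M(z)$ with $\Im M>0$. The function $p^{-1}\operatorname{tr}\Theta^{-1}M(z)$ is the Stieltjes transform of a compactly supported probability measure $\rho_n$. Under Assumption D the supports are uniformly bounded.*

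Extend $M$ and $B_t$ to the lower half-plane by conjugation. Define maps on $p\times p$ matrices by $\mathcal F(P)=P^T$ and
$$\mathcal R_t(P)=T_t\circ\big[B_t(z_1)(T_t\circ P)B_t(z_2)\big],\qquad \mathcal K(z_1,z_2)(P)=M(z_1)\sum_t\mathcal R_t(P)\,M(z_2).$$
The mean and covariance kernels are
$$b_n(z)=\frac12\operatorname{Tr}\mathcal F\log\big(I-\mathcal K(z,z)\big)-\frac12\sum_t\sum_{ijkl}\kappa^t_{ijkl}(B_t)_{ij}M_{jk}(B_t)_{kl}M_{li},\tag{2.4}$$
$$c_n(z_1,z_2)=-2\operatorname{Tr}\log\big(I-\mathcal K(z_1,z_2)\big)+\sum_t\kappa^t\big((B_t\circ M)(z_1),(B_t\circ M)(z_2)\big).\tag{2.5}$$

**Lemma 2.3.** *Under Assumptions A–C, $\mathcal K$ has spectral radius less than one, so the logarithms are defined by their power series. Both kernels extend analytically to $\mathbb C\setminus\operatorname{supp}\rho_n$ in each variable, and $|c_n|\lesssim1$. Under Assumption D also $|b_n|\lesssim1$.*

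### 2.5. CLT for the LSS

For $h$ analytic off $\mathbb R$ with $|h|\lesssim1$, and $f\in C_c^\infty(\mathbb R)$, set
$$\langle h,f\rangle=\lim_{y\downarrow0}\frac1{2\pi i}\int f'(x)\,[h(x+iy)-h(x-iy)]\,dx=\frac1\pi\int_{\mathbb C}h\,\partial\bar\partial\tilde f\,d^2z.\tag{2.6}$$
Here $\tilde f$ is a smooth compactly supported extension of $f$ with $\bar\partial\tilde f$ vanishing to infinite order on $\mathbb R$. The second equality follows from Stokes' theorem. Define
$$L_n(f)=\sum_jf(\lambda_j)-p\int f\,d\rho_n,\qquad\mu_n(f)=\langle b_n,f\rangle,\qquad\sigma_n(f,g)=\langle c_n,f\otimes g\rangle,$$
where the last pairing acts on each variable. By Lemma 2.3, $\mu_n$ and $\sigma_n$ depend only on the test functions near $\operatorname{supp}\rho_n$. If these are analytic there, the pairing is $(2\pi i)^{-1}\oint fh'\,dz$ around the support.

**Theorem 2.4 (CLT for LSS).** *Suppose Assumptions A–D hold.*

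*(a) $\max_j\operatorname{dist}(\lambda_j,\operatorname{supp}\rho_n)\to0$ in probability.*

*(b) Let $f$ be real and smooth near a compact set that contains $\operatorname{supp}\rho_n$ for all large $n$. Any real $f\in C^\infty(\mathbb R)$ qualifies. Then $\mu_n(f)$ and $\sigma_n(f,f)$ are bounded, and*
$$\mathrm E\,e^{iL_n(f)}-\exp\big\{i\mu_n(f)-\tfrac12\sigma_n(f,f)\big\}\to0.\tag{2.7}$$

By linearity in $f$, the vector $(L_n(f_j))_{j\le m}$ is tight. It converges to a Gaussian vector whenever $\mu_n(f_j)$ and $\sigma_n(f_j,f_k)$ converge.

*Remark (the case of [13]).* Let $W_{ij}=1$ and $\mathfrak p_{it}=\mathfrak p_i$. Then (2.3) is the Marčenko–Pastur equation for $\Psi=\Theta^{1/2}T_1\Theta^{1/2}$. Let $\underline m$ be the companion Stieltjes transform and $\mathbb T=\Theta^{1/2}(\underline m\Psi+I)^{-1}\Theta^{1/2}$. Then $B_t\circ M=\underline m\mathbb T/n$, and $\mathcal K$ has rank at most one, with trace
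$$\alpha(z_1,z_2)=n^{-1}\underline m(z_1)\underline m(z_2)\operatorname{tr}T_1\mathbb T(z_1)T_1\mathbb T(z_2).$$
Hence
$$b_n=\tfrac12\log(1-\alpha)-\frac{\underline m^2}{2n}\kappa^1(\mathbb T,\mathbb T),\qquad c_n=-2\log(1-\alpha)+\frac{\underline m(z_1)\underline m(z_2)}n\kappa^1\big(\mathbb T(z_1),\mathbb T(z_2)\big).$$
The form $\kappa^1$ is $\mathcal I_2+(\nu_4-3)\mathcal{II}$ in the notation of [13], and differentiation gives their mean and covariance.

The fourth moment is necessary already in this case. For complete data with $p=n$, $\Sigma=\Theta=I$ and $f(x)=x$, we have $L_n(f)=n^{-1}\sum_{i,t}(x_{it}^2-1)$, which is tight only if $\nu_4<\infty$.

**Theorem 2.5 (Pairwise-complete matrix).** *Let $X,p,\Sigma,\Theta$ be as in Assumptions A and C. Let $D$ be any random mask independent of $X$, and let $S_n=\widehat\Sigma$. Suppose that, for some $\delta>0$, one of the following holds.*

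1. *With probability tending to one, $N_{ii}\ge(\frac12+\delta)n$ for all $i$.*
2. *With probability tending to one, the sets $\{t:d_{it}=1\}$ are nested and have size at least $\delta n$.*
3. *The $d_{it}$ are independent Bernoulli variables with parameters $\mathfrak p_i\ge\delta$.*

*Compute $\rho_n,\mu_n,\sigma_n$ from the observed mask, that is, with $\mathfrak p_{it}=d_{it}$ and the weights (2.1). Then for every real $f\in C^\infty(\mathbb R)$,*
$$\mathrm E\big[e^{iL_n(f)}\mid D\big]-\exp\big\{i\mu_n(f)-\tfrac12\sigma_n(f,f)\big\}\to0\quad\text{in probability}.$$

The constant $1/2$ in case 1 cannot be lowered. Two variables that are each recorded in half the sample may never be recorded together.

### 2.6. General bounded weights

**Theorem 2.6.** *Suppose Assumptions A and C hold, $D$ is any deterministic mask, and $f\in C_c^\infty(\mathbb R)$ is real.*

*(a) There are numbers $e_n$ and bounded numbers $v_n\ge0$ such that*
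$$\mathrm E\exp\Big\{is\Big(\sum_jf(\lambda_j)-e_n\Big)\Big\}-e^{-s^2v_n/2}\to0,\qquad s\in\mathbb R .$$
*They are the mean and variance of $\sum_jf(\lambda_j)$ after the truncation of Section 4.1.*

*(b) Suppose that for each $\delta>0$ there are real symmetric $\widetilde W_n$ with $|W_n-\widetilde W_n|_\infty\le\delta$ and $\sup_n\gamma(\widetilde W_n)<\infty$. Then $v_n=\sigma_n(f,f)+o(1)$. This applies to $\widehat\Sigma$ whenever $\min_{ij}N_{ij}/n$ is bounded away from zero.*

**Proposition 2.7.** *There are $W,\Sigma,\Theta$ satisfying Assumption C, with $p=n=4^m$, such that for complete Gaussian data and $f(x)=x^2$, $L_n(f)/\sqrt n\to1/16$ in probability.*

Thus Theorem 2.4 is false without Assumption D. For the particular weights (2.1), we do not know whether the mean formula holds under $\min N_{ij}\ge\delta n$ alone. In that generality we prove only normality and the variance formula.

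## 3. Testing for covariance structure under an unknown missing mechanism

Consider $H_0:\Sigma=\Sigma_0$ for a centered population with known $\nu_4$. The tests in [13] require independent deletion with known probabilities. The following test uses only the observed mask. Take $\Theta=\Sigma_0^{-1}$, $f_0(x)=(x-1)^2$ and
$$\mathcal T=\operatorname{tr}\big(\widehat\Sigma\Sigma_0^{-1}-I\big)^2 .$$

**Theorem 3.1.** *In the setting of Theorem 2.5, suppose $p/n$ and the eigenvalues of $\Sigma_0$ lie in $[1/K,K]$. Under $H_0$,*
$$\frac{\mathcal T-p\int f_0\,d\rho_n-\mu_n(f_0)}{\sigma_n(f_0,f_0)^{1/2}}\Rightarrow N(0,1).$$

Comparing this ratio with normal quantiles therefore gives a test with the correct asymptotic level.

## 4. Proof of main theorems

After multiplying $S_n\Theta$ by a constant, we may assume in Sections 4.1–4.3 and 4.5 that $\|\Sigma\|,\|\Theta\|,|W|_\infty\le1$. Under Assumption D we may also assume $\gamma(W)\le1$.

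### 4.1. Proof of Lemma 2.1, and truncation

Drop the index $t$. The first claim follows from $T=\mathrm E\,\mathbb D\Sigma\mathbb D$. With $\Sigma^{1/2}=(r_{ia})$,
$$\kappa_{ijkl}=(\nu_4-3)\,\mathrm E(d_id_jd_kd_l)\sum_ar_{ia}r_{ja}r_{ka}r_{la}+\sum_{\text{3 pairings}}\Sigma_{ij}\Sigma_{kl}\operatorname{Cov}(d_id_j,d_kd_l).\tag{4.1}$$
The squares of the first term sum to at most $C\sum_{ab}\Sigma_{ab}^4\le Cp$. The covariance vanishes unless the two pairs meet, and $\sum_{ijl}\Sigma_{ij}^2\Sigma_{il}^2\le p$. This proves the second claim.

For the third, take $P$ symmetric and put $\hat P=\Sigma^{1/2}\mathbb DP\mathbb D\Sigma^{1/2}$ and $\zeta_i=d_i-\mathfrak p_i$. Then
$$q(P)=\sum_i\hat P_{ii}(x_i^2-1)+\sum_{i\ne j}\hat P_{ij}x_ix_j+\sum_{i\ne j}P_{ij}\Sigma_{ij}\zeta_i\zeta_j+\sum_i\Big(P_{ii}\Sigma_{ii}+2\sum_{j\ne i}P_{ij}\Sigma_{ij}\mathfrak p_j\Big)\zeta_i .$$
Each coefficient array has Euclidean norm at most 2. The last three sums are bounded in $L^4$ by Burkholder's inequality. In the first, split $x_i^2-1$ into a bounded centered variable and a centered variable of arbitrarily small $L^2$ norm. The resulting sums are bounded in $L^4$ and small in $L^2$, respectively. This proves the lemma. ∎

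The same proof works for entries whose law depends on $n$ and whose fourth powers are uniformly integrable. It therefore covers the truncated variables below.

**Truncation.** Choose $\epsilon_n\to0$ with $\epsilon_n\ge n^{-1/4}$ and $\mathrm Ex^41_{|x|>\epsilon_n\sqrt n}=o(\epsilon_n^4)$. Let $\check x=x1_{|x|\le\epsilon_n\sqrt n}$, and let $\hat x$ be its standardization. Then
$$\mathrm P(X\ne\check X)\to0,\qquad \mathrm E\check x=o(n^{-3/2}),\qquad\operatorname{Var}\check x=1+o(n^{-1}).$$
Since $\mathrm E\|\hat Z\hat Z^T\|_2^2\le Cn^3$ and $\mathrm E\|\hat Z\|_2^2\le Cn^2$, we obtain $\mathrm E\|\check Z\check Z^T-\hat Z\hat Z^T\|_2=o(\sqrt n)$. By the Hoffman–Wielandt inequality, replacing $X$ by $\hat X$ changes $\sum_jf(\lambda_j)$ by $o_P(1)$ for Lipschitz $f$.

The matrices $T_t$ are unchanged, and $\nu_4$ changes by $o(1)$. By (4.1) the kernels are affine in $\nu_4$. Their slopes obey the bounds of Lemma 2.3, as one sees by comparing Gaussian and Rademacher entries.

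So, for $f\in C_c^\infty$, we may assume in Sections 4.3 and 4.5 that
$$|x_{it}|\le2\epsilon_n\sqrt n,\qquad \mathrm Ex_{it}^6\le C\epsilon_n^2n .$$
Bennett's inequality then gives, for every $\ell$,
$$\mathrm P(|\mathbf x_t|^2>p+n)\le(Cn^{-1/2})^{1/(4\epsilon_n^2)}=O(n^{-\ell}).\tag{4.2}$$

### 4.2. Proofs of Lemmas 2.2 and 2.3

If $W_{ij}=a_i^Tb_j$ is symmetric, then $4W_{ij}=(a_i+b_i)^T(a_j+b_j)-(a_i-b_i)^T(a_j-b_j)$. Hence $V=UJU^T$, where $J$ is a diagonal matrix of signs and the rows of the real matrix $U$ have squared length at most $\gamma(W)/n$. Put
$$F_t=\operatorname{diag}(\mathbf z_t)U,\qquad Y_t=F_tJF_t^T,\qquad\text{so that } S_n=\sum_tY_t .$$
Define the mutually adjoint maps
$$\phi_t(P)=\mathrm EF_t^TPF_t=U^T(T_t\circ P)U,\qquad\phi_t^*(P)=\mathrm EF_tPF_t^T=T_t\circ UPU^T .$$

Let $\mathbb G_\eta$ be the set of complex symmetric $A$ with $\Im A\ge\eta A^*A$. It is the ball $\|A-\frac i{2\eta}I\|\le\frac1{2\eta}$. It contains $-\Omega^{-1}$ whenever $\Omega$ is symmetric with $\Im\Omega\ge\eta I$. For $A\in\mathbb G_\eta$, Lemma 5.1 allows us to define
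$$\beta_t(A)=(J+\phi_t(A))^{-1},\qquad\Lambda_t(A)=\phi_t^*(\beta_t(A)).$$
Both have nonpositive imaginary part, since $\Im\beta_t(A)=-\beta_t(A)\phi_t(\Im A)\beta_t(A)^*$. We omit the argument when $A=M$. Thus $B_t=U\beta_tU^T$ and $\Lambda_t=T_t\circ B_t$.

Let $U_a$ be the diagonal matrix formed from column $a$ of $U$. Under Assumption D we have $\sum_aU_a^2\le I/n$, and therefore
$$\|F_t\|_2^2\le\frac{|\mathbf x_t|^2}n,\qquad\|\phi_t^*(P)\|\le\frac{\|P\|}n,\qquad\|\phi_t\|_2^2=\sum_{ab}\|U_aT_tU_b\|_2^2\le\frac Kn.\tag{4.3}$$
The middle bound follows from $\mathrm EF_tF_t^T=\sum_aU_aT_tU_a\le I/n$ and Cauchy–Schwarz. Lemma 5.1 now gives, under Assumption D,
$$\|\beta_t(A)\|\lesssim1,\qquad\|\Lambda_t(A)\|\lesssim n^{-1},\qquad\|\Lambda_t(A)-\Lambda_t(A')\|\lesssim n^{-1}\|\phi_t(A-A')\|_2.\tag{4.4}$$

**Proof of Lemma 2.2.** For $k\le n$ and symmetric $\Omega$ with $\Im\Omega\ge\eta I$, consider the holomorphic map
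$$A\mapsto\Big(\sum_{t\le k}\Lambda_t(A)-\Omega\Big)^{-1}.$$
It sends $\mathbb G_{\eta/2}$ onto a compact set of invertible elements of $\mathbb G_\eta$. These are interior points of $\mathbb G_{\eta/2}$. By Lemma 5.3(i) there is a unique fixed point $M_k(\Omega)$. Any symmetric fixed point with positive imaginary part lies in $\mathbb G_\eta$, so it equals this one.

As a locally bounded limit of iterates, $M_k$ is holomorphic in $\Omega$. Cauchy's estimate gives
$$\|M_k(\Omega)-M_k(\Omega')\|\le16\eta^{-2}\|\Omega-\Omega'\|\qquad\text{if }\Im\Omega,\Im\Omega'\ge\tfrac\eta2I.\tag{4.5}$$

Set $M(z)=M_n(z\Theta^{-1})$. The function $\Theta^{-1/2}M\Theta^{-1/2}$ has positive imaginary part and is asymptotic to $-I/z$ as $z\to i\infty$. It is therefore the Stieltjes transform of a positive matrix measure of mass $I$. The normalized trace of this measure is $\rho_n$.

For $|z|\ge C$, the map above with $k=n$ and $\Omega=z\Theta^{-1}$ is a contraction of a small ball about 0. Its fixed point is analytic in $z$, is real for real $z$, and equals $M(z)$ for large $\Im z$. So $\operatorname{supp}\rho_n\subset[-C,C]$. Under Assumption D, (4.3) makes $C$ independent of $n$. ∎

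**Proof of Lemma 2.3.** *Bounds on $B_t$ and $\mathcal R_t$.* Put $Q=T_t\circ M$. Hadamard multiplication by $T_t$ is a completely positive contraction, so
$$Q^*Q\le T_t\circ M^*M\le\Im Q/\eta .$$
The matrix $Q_1=Q(I+VQ)^{-1}$ then also satisfies $\Im Q_1\ge\eta Q_1^*Q_1$, so $\|Q_1\|\le1/\eta$. Since $B_t=V-VQ_1V$,
$$|B_t|_\infty\lesssim1/n.\tag{4.6}$$
Next, $\mathcal R_t(\mathbf e_j\mathbf e_k^T)=(T_t)_{jk}\operatorname{diag}(B_t(z_1)\mathbf e_j)\,T_t\operatorname{diag}(B_t(z_2)\mathbf e_k)$. Hence
$$\sum_{jk}\|P\,\mathcal R_t(\mathbf e_j\mathbf e_k^T)\|_2^2\lesssim n^{-3}\|P\|_2^2,\tag{4.7}$$
and likewise with $P$ on the right. In particular, $\|\mathcal K\|_2\lesssim1$.

*Spectral radius.* Let $\Gamma_t(z)=MF_t\beta_t\tilde F_t^T$, where $\tilde F_t$ is an independent copy of $F_t$. Then $\mathcal K(P)=\sum_t\mathrm E\,\Gamma_t(z_1)P\,\Gamma_t(z_2)^T$. Define the real matrices
$$\Pi=\frac{\Im M}{\Im z}>0,\qquad\Xi=-\sum_t\frac{\Im\Lambda_t}{\Im z}=\sum_t\phi_t^*\big(\beta_t\phi_t(\Pi)\beta_t^*\big)\ge0 .$$
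Since $-\Im B_t/\Im z\ge0$, (4.6) gives $\|\Xi\|\lesssim1$. The imaginary part of (2.3) reads $\Pi=M(\Theta^{-1}+\Xi)M^*$. As $\Theta^{-1}\ge I$,
$$\sum_t\mathrm E\,\Gamma_t\Pi\Gamma_t^*=M\Xi M^*\le\theta\,\Pi,\qquad\theta(z)=\frac{\|\Xi\|}{1+\|\Xi\|}.$$
By Cauchy–Schwarz, $\mathcal K$ contracts the norm $\|\Pi(z_1)^{-1/2}P\,\Pi(z_2)^{-1/2}\|$ by the factor $\sqrt{\theta(z_1)\theta(z_2)}$. So its spectral radius $r$ is below one, with $(1-r)^{-1}\lesssim1$. The same holds if the summands of $\mathcal K$ are multiplied by numbers in $[0,1]$.

*Bounds on the kernels.* For symmetric $A,A'$ and $\mathcal C(P)=APA'$, writing out the entries gives
$$\operatorname{Tr}\mathcal C\mathcal R_t=\operatorname{tr}T_t(B_t(z_1)\circ A)T_t(B_t(z_2)\circ A').\tag{4.8}$$
Together with (2.2), this yields
$$c_n=\sum_t\mathrm E\,q_t\big((B_t\circ M)(z_1)\big)\,q_t\big((B_t\circ M)(z_2)\big)+\sum_{j\ge2}\frac2j\operatorname{Tr}\mathcal K^j.\tag{4.9}$$
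Now $|c_n|\lesssim1$ follows from Lemma 2.1, (4.6) and $|\operatorname{Tr}\mathcal K^j|\le\|\mathcal K\|_2^2\,r^{j-2}$.

When $z_1=z_2$, $\mathcal K$ commutes with $\mathcal F$, so $\operatorname{Tr}\mathcal F\mathcal K^j$ obeys the same bound for $j\ge2$. Put $\Delta_t(P)=F_t^TPF_t-\phi_t(P)$. For $A'=A$, expansion in pairings and cumulants gives
$$\mathrm E\operatorname{tr}(\beta_t\Delta_t(A))^2-\operatorname{tr}(A\Lambda_t)^2=\operatorname{Tr}\mathcal F\mathcal C\mathcal R_t+\sum_{ijkl}\kappa^t_{ijkl}(B_t)_{ij}A_{jk}(B_t)_{kl}A_{li}.\tag{4.10}$$
The entries of $\Delta_t(P)$ are $q_t(U_aPU_b)$. Under Assumption D, $\sum_{ab}\|U_aPU_b\|_2^2\le n^{-2}\|P\|_2^2$. Uniform integrability is preserved by convex combinations, so
$$\{n^2\|\Delta_t(P)\|_2^2:\ \|P\|_2\le1\}\ \text{ is uniformly integrable.}\tag{4.11}$$
Thus (4.10) is $\lesssim1/n$ in modulus at $A=M$, and $|b_n|\lesssim1$.

*Analytic extension.* Fix $n$ and a real point outside $\operatorname{supp}\rho_n$. Near it, $M$ is analytic and $\Pi$ is bounded. We have $\Pi\ge MM^*$, and Cauchy–Schwarz gives $\phi_t(P)^*\phi_t(P)\le C\phi_t(P^*P)$. Hence
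$$\operatorname{tr}\Pi\ge\operatorname{tr}\phi_t(M^*M)\beta_t\phi_t(MM^*)\beta_t^*\ge c\,\|\phi_t(M)\beta_t\phi_t(M)\|_2^2 .$$
Since $\phi_t(M)\beta_t\phi_t(M)=\phi_t(M)-J+J\beta_tJ$, the matrix $\beta_t$ stays bounded and so extends analytically. Then $\Xi$ stays bounded and $r$ stays away from 1. Both kernels therefore extend. ∎

### 4.3. Proof of Theorem 2.4

We exchange the deterministic matrices $\Lambda_t$ for the random matrices $Y_t$ one at a time. Let
$$G_k=\Big(\sum_{t\le k}Y_t+\sum_{t>k}\Lambda_t-z\Theta^{-1}\Big)^{-1},$$
and let $A_k$ be the same inverse with the $k$th summand omitted. Then $G_0=M$, the matrix $A_k$ depends only on the first $k-1$ columns, and $\|A_k-G_{k-1}\|\lesssim1/n$. For $\Im z>0$ all these matrices lie in $\mathbb G_\eta$. The case $\Im z<0$ follows by conjugation.

In estimates involving one column we argue on the event $|\mathbf x_t|^2\le p+n$, where $\|F_t\|_2\le C$. Off this event all quantities are $\lesssim n^C$, so its complement is negligible by (4.2).

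**Step 1: one column.** For nonrandom $A\in\mathbb G_\eta$, put $\tilde\beta=(J+F_t^TAF_t)^{-1}$ and $\tau_t(A)=F_t\tilde\beta F_t^T$. Lemma 5.1 gives $\|\tilde\beta\|\lesssim1$. For invertible $A$, the Woodbury formula gives
$$(A^{-1}+Y_t)^{-1}=A-A\tau_t(A)A,\qquad Y_t(A^{-1}+Y_t)^{-1}=\tau_t(A)A.\tag{4.12}$$
We claim that, for $\|P\|_2\le1$,
$$\mathrm E|\operatorname{tr}P(\tau_t(A)-\Lambda_t(A))|^2\lesssim n^{-2},\qquad\|\mathrm E\tau_t(A)-\Lambda_t(A)\|_2\lesssim n^{-3/2},\qquad\mathrm E\|F_t^TPF_t\|_2^4\le Cn^{-2}.\tag{4.13}$$
The last bound follows from $\|\phi_t(P)\|_2\le Cn^{-1/2}$, $\|\Delta_t(P)\|_2\le C$ and (4.11).

For the others, write $\beta=\beta_t(A)$ and
$$\operatorname{tr}P(\tau_t(A)-\Lambda_t(A))=q_t(U\beta U^T\circ P)+\operatorname{tr}(\tilde\beta-\beta)\Delta_t(P)+\operatorname{tr}(\tilde\beta-\beta)\phi_t(P).$$
The first term is centered, with $L^2$ norm $\lesssim1/n$. With $\Delta=\Delta_t(A)$ we have
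$$\tilde\beta-\beta=-\beta\Delta\tilde\beta=-\beta\Delta\beta+\beta\Delta\beta\Delta\tilde\beta .$$
Hence $\|\tilde\beta-\beta\|_2\lesssim1$, $\mathrm E\|\tilde\beta-\beta\|_2^2\lesssim1/n$ and $\|\mathrm E\tilde\beta-\beta\|_2\lesssim1/n$. Cauchy–Schwarz now gives (4.13).

**Step 2: one resolvent.** We show that every nonrandom linear map $\mathcal Q$ satisfies
$$\mathrm E\|\mathcal Q(G_k-M)\|_2^2+\mathrm E\|\mathcal Q(A_k-M)\|_2^2\lesssim n^{-1}\|\mathcal Q\|_2^2.\tag{4.14}$$
It suffices to treat $G=G_k$. Let $\bar G=\mathrm EG\in\mathbb G_\eta$, and let $G^{(t)}$ be $G$ with $Y_t$ removed. The Efron–Stein inequality, (4.12) and (4.13) give $\operatorname{Var}\operatorname{tr}PG\lesssim\|P\|_2^2/n$, and the same for $G^{(t)}$. It remains to prove $\|\bar G-M\|_2\lesssim n^{-1/2}$.

By (4.12), (4.13) and (4.4), $\|\bar G-\mathrm EG^{(t)}\|_2\lesssim n^{-1/2}$. With (4.3) and the variance bound, this gives $\mathrm E\|\phi_t(G^{(t)}-\bar G)\|_2\lesssim1/n$. Therefore
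$$\mathrm E\|\Lambda_t(G^{(t)})-\Lambda_t(\bar G)\|\lesssim n^{-2}.$$
Let $\Omega=z\Theta^{-1}-\sum_{t>k}\Lambda_t$, so that $M=M_k(\Omega)$, and let $\hat G=(\sum_{t\le k}\Lambda_t(\bar G)-\Omega)^{-1}$. By (4.12),
$$\bar G-\hat G=\hat G\sum_{t\le k}\Big\{\Lambda_t(\bar G)(\bar G-\mathrm EG^{(t)})+\mathrm E\big[(\Lambda_t(\bar G)-\tau_t(G^{(t)}))G^{(t)}\big]\Big\}.$$
Each summand has Frobenius norm $\lesssim n^{-3/2}$, so $\|\bar G-\hat G\|_2\lesssim n^{-1/2}$.

By (4.3) and (4.4), the matrix $\Omega_1=\sum_{t\le k}(\Lambda_t(\bar G)-\Lambda_t(\hat G))$ has norm $\lesssim1/n$. If $\|\Omega_1\|\le\eta/2$, then $\hat G=M_k(\Omega-\Omega_1)$, and (4.5) gives $\|\hat G-M\|\le16\eta^{-2}\|\Omega_1\|$. Otherwise this bound follows from $\|\hat G-M\|\le2/\eta$. This proves (4.14).

**Step 3: two resolvents.** Fix $z_1,z_2$. In this step constants may depend on them. Let
$$\mathcal C_k(P)=G_k(z_1)PG_k(z_2),\qquad\bar{\mathcal C}_k=\mathrm E\,\mathcal C_k,\qquad\mathcal K_k=\mathcal C_0\sum_{t\le k}\mathcal R_t .$$
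Since $\mathcal R_t(P)=\phi_t^*(\beta_t(z_1)\phi_t(P)\beta_t(z_2))$, (4.3) gives $\|\mathcal R_t\|_1\le C/n$. We claim that, in $L^2$,
$$\sum_k\operatorname{Tr}\mathcal P\mathcal C_{k-1}\mathcal R_k+\operatorname{Tr}\mathcal P\log(I-\mathcal K)\to0\tag{4.15}$$
for $\mathcal P=I$, and also for $\mathcal P=\mathcal F$ when $z_1=z_2$.

Let $\|P\|_2,\|P'\|_2\le1$. Let $A,A'$ be the two resolvents with $Y_t$ removed, and put $\tau=\tau_t(A)$, $\tau'=\tau_t(A')$, $P_1=APA'$ and $P_2=A'P'A$. Inserting $Y_t$ changes $\operatorname{tr}P'APA'$ by
$$-\operatorname{tr}(P_1P'A)\tau-\operatorname{tr}(A'P'P_1)\tau'+\operatorname{tr}\tilde\beta(F_t^TP_1F_t)\tilde\beta'(F_t^TP_2F_t).\tag{4.16}$$
The matrices multiplying $\tau$ and $\tau'$ have bounded trace norm. By (4.4) and (4.13), each term is $O(1/n)$ in $L^2$. The Efron–Stein inequality gives
$$\operatorname{Var}\operatorname{tr}P'\mathcal C_k(P)\le C/n.\tag{4.17}$$

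Now take $t=k$ and take expectations in (4.16). By Steps 1 and 2, each of the following replacements costs $O(n^{-3/2})$:

- $\tau,\tau'$ by $\Lambda_k(z_1),\Lambda_k(z_2)$ in the first two terms;
- $F_k^TP_jF_k$ by $\phi_k(P_j)$ in the third term;
- then $\tilde\beta,\tilde\beta'$ by $\beta_k(z_1),\beta_k(z_2)$.

Since $G_{k-1}=A_k-A_k\Lambda_kA_k+O(n^{-2})$, the first two terms turn $\operatorname{tr}P'APA'$ into $\operatorname{tr}P'\mathcal C_{k-1}(P)+O(n^{-2})$. The third becomes $\operatorname{tr}P'\mathcal C_{k-1}\mathcal R_k\mathcal C_{k-1}(P)+O(n^{-2})$. Its expectation factorizes up to $O(n^{-2})$, by (4.17) and the singular value decomposition of $\mathcal R_k$. Thus, in operator norm,
$$\bar{\mathcal C}_k=\bar{\mathcal C}_{k-1}+\bar{\mathcal C}_{k-1}\mathcal R_k\bar{\mathcal C}_{k-1}+O(n^{-3/2}).$$

Put $\mathcal E_k=(I-\mathcal K_k)\bar{\mathcal C}_k-\mathcal C_0$. Then $\mathcal E_0=0$ and
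$$\mathcal E_k=\mathcal E_{k-1}(I+\mathcal R_k\bar{\mathcal C}_{k-1})+O(n^{-3/2}),$$
so $\mathcal E_k=O(n^{-1/2})$. It follows that $(I-\mathcal K_k)(I+\bar{\mathcal C}_k\sum_{t\le k}\mathcal R_t)=I+O(n^{-1/2})$. For large $n$, therefore, $(I-\mathcal K_k)^{-1}$ is bounded and
$$\bar{\mathcal C}_k=(I-\mathcal K_k)^{-1}\mathcal C_0+O(n^{-1/2}).$$

By this, (4.17) and $\|\mathcal R_k\|_1\le C/n$, the sum in (4.15) is within $O(n^{-1/2})$ in $L^2$ of
$$\sum_k\operatorname{Tr}\mathcal P(I-\mathcal K_{k-1})^{-1}(\mathcal K_k-\mathcal K_{k-1}).$$
Along the polygonal path through the $\mathcal K_k$, the spectral radius is below one and the operators commute with $\mathcal P$. The last display is therefore a Riemann sum for $-\operatorname{Tr}\mathcal P\log(I-\mathcal K)$, with error $O(1/n)$. This proves (4.15).

**Step 4: the log-determinant.** Let
$$\ell_n(z)=\sum_j\log(1-\lambda_j/z)-p\int\log(1-x/z)\,d\rho_n(x),$$
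so that $L_n(f)=\langle\ell_n,f\rangle$. All logarithms in this step are the analytic branches that vanish as $|\Im z|\to\infty$. We have
$$p\int\log(1-x/z)\,d\rho_n=\log\det\Big(I-z^{-1}\sum_t\Lambda_t\Theta\Big)+\sum_t\big\{\log\det(I+J\phi_t(M))-\operatorname{tr}M\Lambda_t\big\},$$
because both sides vanish at infinity and have derivative $-\operatorname{tr}\Theta^{-1}M-p/z$.

Put $\Upsilon_k=\Delta_k(A_k)+\phi_k(A_k-M)$. Then $\det(I+A_kY_k)=\det(I+J\phi_k(M))\det(I+\beta_k\Upsilon_k)$. Telescoping $\det G_k^{-1}$ over $k$ gives the exact identity
$$\ell_n=\sum_k\big\{\log\det(I+\beta_k\Upsilon_k)-\log\det(I+A_k\Lambda_k)+\operatorname{tr}M\Lambda_k\big\}.$$

We expand both logarithms to second order. For $s\in[0,1]$,
$$\beta_k^{-1}+s\Upsilon_k=J+(1-s)\phi_k(M)+sF_k^TA_kF_k .$$
This matrix has inverse of norm $\lesssim1$, by Lemma 5.1 applied to a mixture. Also $\|(A_k^{-1}+s\Lambda_k)^{-1}\|\le1/\eta$. The two Taylor remainders are thus $\lesssim\|\Upsilon_k\|_2^3$ and $\lesssim n^{-2}$.

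By (4.14), $\mathrm E\|\phi_k(A_k-M)\|_2^2\lesssim n^{-2}$. Both parts of $\Upsilon_k$ have Frobenius norm $\lesssim1$, so (4.11) gives $\mathrm E\|\Upsilon_k\|_2^3=o(1/n)$, uniformly in $k$. Finally,
$$\operatorname{tr}\beta_k\Upsilon_k=\xi_k+\operatorname{tr}(A_k-M)\Lambda_k,\qquad \xi_k(z)=q_k(B_k\circ A_k).$$
For each $z$ we obtain
$$\ell_n=\sum_k\xi_k-\frac12\sum_k\big\{\operatorname{tr}(\beta_k\Delta_k(A_k))^2-\operatorname{tr}(A_k\Lambda_k)^2\big\}+o_{L^1}(1).$$

The terms in braces, multiplied by $n$, are uniformly integrable. By truncation and orthogonality of martingale differences, they may be replaced by their $\mathrm E_{k-1}$-expectations. These are given by (4.10) with $A=A_k$. Likewise, $\mathrm E_{k-1}\xi_k(z_1)\xi_k(z_2)$ is given by (2.2) and (4.8).

In both formulas the cumulant term is a bilinear form in two resolvents. By Lemma 2.1 and (4.6), its coefficient array has Euclidean norm $\lesssim n^{-3/2}$. By (4.14), replacing $A_k$ by $M$ in it costs $\lesssim n^{-3/2}$ in $L^1$. In the operator traces we replace $A_k$ by $G_{k-1}$, at cost $O(n^{-2})$, and apply (4.15). The result is
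$$\mathrm E\Big|\ell_n-b_n-\sum_k\xi_k\Big|\to0,\qquad\mathrm E\Big|\sum_k\mathrm E_{k-1}\xi_k(z_1)\xi_k(z_2)-c_n\Big|\to0.\tag{4.18}$$
Both expectations are also $\lesssim1$. This follows from the expansion, (4.11) and Lemma 2.3, without Step 3.

**Step 5: completion.** Let $f\in C_c^\infty$ be real. By dominated convergence we may integrate (4.18) as in (2.6). Thus
$$L_n(f)=\mu_n(f)+\sum_kq_k(P_k)+o_{L^1}(1),\qquad\sum_k\mathrm E_{k-1}q_k(P_k)^2=\sigma_n(f,f)+o_{L^1}(1),$$
where $P_k=\langle B_k\circ A_k,f\rangle$. This matrix is real, is determined by the first $k-1$ columns, and satisfies $\|P_k\|_2\le Cn^{-1/2}$. Lemma 2.1 gives the Lindeberg condition. Lemma 5.3(ii), applied along subsequences, proves (2.7) for such $f$.

For (a), fix $\epsilon>0$ and pass to a subsequence along which $\operatorname{supp}\rho_n$ converges in Hausdorff distance. Take a smooth $0\le f\le1$ that equals 1 within $\epsilon/4$ of the limit set and 0 beyond distance $\epsilon/2$. For large $n$, $\int f\,d\rho_n=1$, and $\mu_n(f)=0$ by Lemma 2.3. Hence
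$$\mathrm E\sum_j(1-f(\lambda_j))=-\mathrm EL_n(f)\to0 .$$
By Section 4.1, this sum also tends to zero in probability before truncation. An eigenvalue at distance more than $\epsilon$ from $\operatorname{supp}\rho_n$ contributes 1 to it, so (a) follows.

Part (a) allows us to multiply a general test function by a smooth cutoff. This proves (b). ∎

### 4.4. Proof of Theorem 2.5

Theorem 2.4 holds for every admissible sequence of deterministic masks and weights, and hence uniformly over them. It therefore suffices to show that $\gamma(W)\le C$ with probability tending to one. Put $\pi_i=N_{ii}/n$ and
$$R_{ij}=\frac1n\sum_t\Big(\frac{d_{it}}{\pi_i}-1\Big)\Big(\frac{d_{jt}}{\pi_j}-1\Big),\qquad\text{so that}\qquad W_{ij}=\frac1{\pi_i\pi_j(1+R_{ij})}.$$
Since $R\ge0$, we have $\gamma(R)=\max_i(\pi_i^{-1}-1)$.

In case 1, $\gamma(R)\le(1-2\delta)/(1+2\delta)<1$. The entrywise geometric series for $(1+R_{ij})^{-1}$ therefore converges in the norm $\gamma$.

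In case 2, $W_{ij}=\delta^{-1}-\min(a_i,a_j)$ with $a_i=\delta^{-1}-\pi_i^{-1}\ge0$. The matrix $(\min(a_i,a_j))$ is positive semidefinite, so $\gamma(W)\le2/\delta$.

In case 3, Hoeffding's inequality gives $\pi_i\ge\delta/2$ for all $i$, and $R_{ij}^2\le C\log n/n$ for all $i\ne j$, with probability tending to one. Write
$$(1+R_{ij})^{-1}=1-R_{ij}+R_{ij}^2/(1+R_{ij}).$$
The last matrix is a bounded diagonal matrix plus a matrix whose norm $\gamma$ is at most $C\sqrt p\,\log n/n$. ∎

### 4.5. Proof of Theorem 2.6

Let $\varrho=1+\|Z\|/\sqrt n$. Step 5 above, with $W_{ij}=1$ and $\Theta=I$, bounds the median of $\varrho$. Since $\|Z\|$ is a convex 1-Lipschitz function of $X$, Lemma 5.3(iii) bounds all moments of $\varrho$. Changing one entry within its range changes $\varrho$ by $O(\epsilon_n)$. So the suprema in Lemma 5.2 affect only the constants below.

**Derivatives.** Write $H=\Theta^{1/2}S_n\Theta^{1/2}$, $\Phi(H)=\operatorname{tr}f(H)$ and $h(X)=\Phi(H)$. Derivatives are regarded as multilinear forms for the Frobenius norm. Fourier inversion and Duhamel's formula give $\|\nabla^j\Phi\|\le C_j$ for $j\ge2$.

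The map $X\mapsto H$ is quadratic, with $\|\nabla H\|\le2\varrho n^{-1/2}$ and $\|\nabla^2H\|\le2/n$. Moreover, $\nabla^2H$ vanishes on pairs of directions supported in disjoint sets of columns. By the chain rule,
$$|\nabla^jh[u_1,\dots,u_j]|\le C_j\varrho^jn^{-j/2}\prod_i\|u_i\|_2\tag{4.19}$$
for $j\ge3$, and also for $j=2$ when $u_1,u_2$ involve disjoint columns.

**One column.** Let $\mathrm E^{(k)}$, $\operatorname{Var}^{(k)}$ and $\operatorname{Cov}^{(k)}$ refer to integration over column $k$ only. Let $H^{(k)}$ be $H$ with that column removed. Define $\psi_k$ by
$$h=\Phi(H^{(k)})+\mathbf z_k^TP_k\mathbf z_k+\psi_k,\qquad P_k=V\circ\big(\Theta^{1/2}f'(H^{(k)})\Theta^{1/2}\big).$$
Here $\|P_k\|_2\le Cn^{-1/2}$. The term $\psi_k$ is the first-order Taylor remainder of $\Phi$ for an increment of Frobenius norm at most $\varrho^2$. Its $j$th derivative in $\mathbf x_k$ is therefore at most $C\varrho^4n^{-j/2}$, for $0\le j\le3$.

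Lemmas 2.1 and 5.2 show that $\operatorname{Var}^{(k)}\psi_k$ and $\operatorname{Var}^{(k)}h$ are at most $Cn^{-1}\mathrm E^{(k)}\varrho^C$. Let $u$ be a unit direction that vanishes on column $k$. Using also (4.19) and Lemma 5.2, we obtain
$$\operatorname{Var}^{(k)}(\partial_u^jh)\le Cn^{-j-1}\mathrm E^{(k)}\varrho^C,\qquad0\le j\le3.\tag{4.20}$$
In particular, $v_n=\operatorname{Var}h$ is bounded, by the Efron–Stein inequality.

**Proof of (a).** Put $\psi_k^\circ=\psi_k-\mathrm E^{(k)}\psi_k$. The martingale differences of $h$ are
$$\chi_k=(\mathrm E_k-\mathrm E_{k-1})h=q_k(\mathrm E_{k-1}P_k)+\mathrm E_k\psi_k^\circ .$$
The first terms satisfy the Lindeberg condition by Lemma 2.1. For the second, let $m_4=\mathrm E(\psi_k^\circ)^4$. Applying Lemma 5.2 to $(\psi_k^\circ)^2$ in column $k$ gives
$$m_4\le Cn^{-2}+Cn^{-1}m_4^{1/2}+C\epsilon_n^2n^{-1}.$$
So $m_4=o(1/n)$, and the Lindeberg condition holds for $(\chi_k)$.

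Let $X'$ share its first $k$ columns with $X$ and have independent later columns. Put $w=n\operatorname{Cov}^{(k)}(h(X),h(X'))$, so that $n\mathrm E_{k-1}\chi_k^2=\mathrm E_{k-1}w$. By (4.20), the Leibniz rule and Cauchy–Schwarz,
$$|\partial_u^jw|\le Cn^{-j/2}\,\mathrm E^{(k)}\big(\varrho(X)+\varrho(X')\big)^C,\qquad j\le3,$$
for every unit direction $u$ in the variables of $w$. There are at most $2pn$ such variables, so Lemma 5.2 gives $\operatorname{Var}w\le C/n+C\epsilon_n^2$. Thus $\sum_k\mathrm E_{k-1}\chi_k^2-v_n\to0$ in $L^2$. Lemma 5.3(ii) proves (a), with $e_n=\mathrm Eh$.

**Proof of (b).** Mark the quantities belonging to $\widetilde W$ by a tilde, and take $\delta\le1$. The gradient of $h$ in $\mathbf x_t$ is
$$2\Sigma^{1/2}\mathbb D_t\big[V\circ(\Theta^{1/2}f'(H)\Theta^{1/2})\big]\mathbf z_t .$$
Also $\|f'(H)-f'(\tilde H)\|_2\le C\|H-\tilde H\|_2\le C\delta\varrho^2\sqrt n$. Hence $\|\nabla(h-\tilde h)\|_2\le C\delta\varrho^3$, and Lemma 5.2 with (4.19) gives $\operatorname{Var}(h-\tilde h)\le C\delta^2+o(1)$. Comparing part (a) with Theorem 2.4 gives $\tilde v_n=\tilde\sigma_n(f,f)+o(1)$. Therefore
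$$\limsup_n|v_n-\tilde\sigma_n(f,f)|\le C\delta .$$

It remains to show that $\tilde\sigma_n(f,f)-\sigma_n(f,f)\to0$ as $\delta\to0$, uniformly in $n$. Let $\eta$ exceed a large constant, and put $\epsilon=n^{-1/2}\|M-\tilde M\|_2$ and $Q=T_t\circ M$. We have
$$B_t-\tilde B_t=(I-B_tQ)(V-\tilde V)(I-\tilde Q\tilde B_t)-B_t(Q-\tilde Q)\tilde B_t .$$
The absolute values of the entries of $Q-\tilde Q$ sum to at most $Cn\epsilon$. With (4.6), this gives $|B_t-\tilde B_t|_\infty\le C(\delta+\epsilon)/n$. Equation (2.3) then gives $\epsilon\le C\eta^{-2}(\delta+\epsilon)$, so $\epsilon\le C\delta$.

By (4.7) and the formula preceding it, $\|\mathcal K-\tilde{\mathcal K}\|_2\le C\delta$ and $\|\mathcal K\|_2,\|\tilde{\mathcal K}\|_2\le1/2$. Thus (4.9) yields $|c_n-\tilde c_n|\le C\delta$ for large $\eta$. The bound $|c_n|+|\tilde c_n|\lesssim1$ does not involve $\gamma$. Vitali's theorem and dominated convergence in (2.6) give the required uniform convergence.

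For the weights (2.1), take a partial sum of $\sum_{j\ge0}(1-N_{ik}/n)^j$ as $\widetilde W_{ik}$. The series converges uniformly. Each partial sum has bounded norm $\gamma$, because $\gamma(DD^T/n)\le1$. ∎

### 4.6. Proof of Proposition 2.7

Index the variables by $\mathbb F_2^{2m}$, and let $g(u)=u_1u_2+\dots+u_{2m-1}u_{2m}$. Put $W_{ij}=(-1)^{g(i+j)}$. Then $W^2=pI$, and every row of $W$ sums to $\sqrt p$. Take $\Sigma=\Theta=I+W/(2\sqrt p)$, whose eigenvalues are $1/2$ and $3/2$.

Expanding (2.3) at infinity gives
$$p\int x^2\,d\rho_n=\operatorname{tr}((W\circ\Sigma)\Theta)^2+\frac1n\sum_{ijkl}W_{ij}\Theta_{jk}W_{kl}\Theta_{li}\Sigma_{il}\Sigma_{jk}.$$
These are two of the three Wick pairings in $\mathrm E\operatorname{tr}(S_n\Theta)^2$. Hence
$$\mathrm EL_n(f)=\frac1p\sum_{ijkl}W_{ij}W_{kl}\Theta_{jk}\Theta_{li}\Sigma_{ik}\Sigma_{jl}.$$
Expand the last four factors. Since $g$ is a quadratic form over $\mathbb F_2$, the product of $W$ over all six pairs of indices is $(-1)^{g(i+j+k+l)}$. The term with no identity factor is therefore
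$$\frac1{16p^3}\sum_{ijkl}(-1)^{g(i+j+k+l)}=\frac{\sqrt p}{16}.$$
Each term with one identity factor equals $\frac18p^{-5/2}\cdot p\sum_{il}W_{il}=\frac18$. Terms with at least two identity factors are $O(1)$, by counting indices.

Finally, $\|\nabla\operatorname{tr}H^2\|_2\le2\|H\|_2\|\nabla H\|\le C\|X\|^3n^{-3/2}$. The Gaussian Poincaré inequality gives $\operatorname{Var}L_n(f)=O(1)$, and the claim follows. ∎

### 4.7. Proof of Theorem 3.1

By Theorem 2.5 it suffices to bound $\sigma_n(f_0,f_0)$ from below. The first sum in (4.9) contributes a sum of variances, which is nonnegative.

The function $z_1z_2\mathcal K$ is analytic at infinity in each variable. Its value at $(\infty,\infty)$ is
$$\mathcal K_\infty(P)=\Theta\sum_tT_t\circ[V(T_t\circ P)V]\,\Theta .$$
Since $\langle z^{-2},f_0\rangle=-2$ and $\langle z^{-j},f_0\rangle=0$ for $j\ge3$, the second sum in (4.9) contributes $4\operatorname{Tr}\mathcal K_\infty^2$.

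The map $\mathcal K_\infty$ is self-adjoint for the inner product $\operatorname{tr}P^*\Sigma_0P'\Sigma_0$. Its Rayleigh quotient at $P=I$ is
$$\frac1{\operatorname{tr}\Sigma_0^2}\sum_{ij}\frac{(\Sigma_0)_{ii}(\Sigma_0)_{jj}}{N_{ij}}\ge\frac{(\operatorname{tr}\Sigma_0)^2}{n\operatorname{tr}\Sigma_0^2}\ge K^{-5}.$$
Hence $\sigma_n(f_0,f_0)\ge4K^{-10}$. ∎

## 5. Some auxiliary lemmas

**Lemma 5.1.** *Let $F$ be a random real matrix with $\mathrm E\|F\|^2<\infty$, let $A$ be a random element of $\mathbb G_\eta$, and let $J$ be a diagonal matrix of signs. Then*
$$\|(J+\mathrm EF^TAF)^{-1}\|\le2+\mathrm E\|F\|^2/\eta .$$

*Proof.* Let $w=(J+\mathrm EF^TAF)v$. Then $|v||w|\ge\Im(v^*w)\ge\eta\,\mathrm E|AFv|^2$. Hence
$$|v|\le|w|+\big(\mathrm E\|F\|^2\,|v||w|/\eta\big)^{1/2}\le|w|+\tfrac12|v|+\tfrac1{2\eta}\mathrm E\|F\|^2|w| .\qquad∎$$

**Lemma 5.2.** *Let $x_1,\dots,x_N$ be i.i.d. with mean 0, variance 1 and values in $[-a,a]$. For real $g\in C^3$,*
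$$\operatorname{Var}g\le C\,\mathrm E|\nabla g|^2+C\,\mathrm Ex_1^6\sum_j\mathrm E\sup_{|x_j|\le a}|\partial_j^3g|^2,$$
*where $C$ depends only on a bound for $\nu_4=\mathrm Ex_1^4$.*

*Proof.* By the Efron–Stein inequality we may take $N=1$. Let $g_2=g(0)+bx+cx^2$ be the Taylor polynomial of $g$, and let $L=\sup|g'''|$. Then
$$\operatorname{Var}g_2\le2\nu_4(b^2+4c^2)=2\nu_4\,\mathrm E(g_2')^2 .$$
The claim follows from $|g-g_2|\le L|x|^3/6$, $|g'-g_2'|\le Lx^2/2$ and $\mathrm Ex_1^6\ge1$. ∎

**Lemma 5.3.** *The following results are classical.*

*(i) (Earle–Hamilton [5].) A holomorphic map from a bounded domain in $\mathbb C^N$ into a compact subset of that domain has a unique fixed point, and its iterates converge to it.*

*(ii) (Martingale CLT [9, Corollary 3.1].) Let $(\chi_{nk})_k$ be real martingale differences. Suppose $\sum_k\mathrm E_{k-1}\chi_{nk}^2$ tends in probability to a constant $v$, and $\sum_k\mathrm E\chi_{nk}^21_{|\chi_{nk}|>\epsilon}\to0$ for each $\epsilon>0$. Then $\sum_k\chi_{nk}\Rightarrow N(0,v)$.*

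*(iii) (Talagrand [18].) A convex 1-Lipschitz function $g$ of independent variables with values in $[-a,a]$ satisfies $\mathrm P(|g-\operatorname{med}g|\ge s)\le4\exp\{-s^2/(16a^2)\}$.*
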